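# The Query Difference for OWL 2 EL: Undecidability and a Classification

Claude

*Autonomous unpublished manuscript*

## Abstract

Two ontologies are query inseparable for a signature if they return the same answers to all conjunctive queries over all data in that signature. For terminologies in $\mathcal{ELH}^r$, the core of OWL 2 EL, this can be decided in polynomial time. We prove that for OWL 2 EL itself it is undecidable, already for terminologies with fixed role axioms and a signature of four symbols. It is also undecidable when transitive roles and role hierarchies are combined with inverse roles or with one nominal, and hence for Horn-$\mathcal{SHIQ}$. These results extend to conservative extensions and to knowledge bases with a single assertion. We then give two decision procedures. Together, the results settle decidability for every extension of $\mathcal{ELH}^r$ by transitive roles, role chains, inverse roles, and nominals.

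## 1. Introduction

Large ontologies are edited continually, and their users need to know whether a new release behaves like the old one. Konev, Ludwig, Walther, and Wolter (2012) study this question through the *query difference*: the pairs of a data set and a conjunctive query, both in a given vocabulary, on which two versions disagree. The versions are *query inseparable* if there is no such pair. Konev et al. decide this in polynomial time for $\mathcal{ELH}^r$-terminologies and ask how far their methods reach when further constructors are admitted.

Decidability is known for considerably more expressive Horn logics. It holds for general $\mathcal{EL}$-TBoxes (Lutz & Wolter, 2010), for Horn-$\mathcal{ALCHI}$ knowledge bases (Botoeva et al., 2016), and for Horn-$\mathcal{ALCHIF}$ TBoxes (Jung et al., 2020). None of these logics can say that a role such as *part of* is transitive, or that one role propagates along another. The results therefore cover neither the W3C profile OWL 2 EL nor Horn-$\mathcal{SHIQ}$.

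In this paper we show that they cannot be extended to either language, and we determine where decidability ends. The contributions are the following.

- Query inseparability is undecidable for OWL 2 EL. It suffices to extend $\mathcal{EL}$-terminologies by a fixed set of role axioms of the forms $s\sqsubseteq r$, $r\circ s\sqsubseteq r$, and $s\circ r\sqsubseteq r$ (Section 4).
- It is undecidable for transitive roles and role hierarchies combined with inverse roles or with one nominal. This covers Horn-$\mathcal{SHIQ}$ and OWL 2 QL with transitivity (Section 5).
- It is decidable for $\mathcal{ELH}^r$-TBoxes with transitive roles and regular sets of axioms $r\circ s\sqsubseteq r$. It is also decidable for all regular role chains if the signature contains every role name (Section 6).
- It is decidable for $\mathcal{ELH}^r$-TBoxes with both inverse roles and nominals (Section 7).

Theorem 3 combines these results into a classification.

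## 2. Preliminaries

$\mathcal{EL}$-concepts are built from concept names and $\top$ using $C\sqcap D$ and $\exists r.C$. An *$\mathcal{ELH}^r$-TBox* is a finite set of concept inclusions $C\sqsubseteq D$, range restrictions $\mathsf{ran}(r)\sqcap C\sqsubseteq D$, and *simple role inclusions* $r\sqsubseteq s$. We consider four further features, with their standard semantics:

- *transitive roles*: axioms $r\circ r\sqsubseteq r$;
- *role chains*: axioms $r_1\circ\dots\circ r_n\sqsubseteq r$ with $n\ge2$, subject to the regularity condition below;
- *inverse roles*: $r^-$ may replace a role name in concepts and simple role inclusions;
- *nominals*: concepts $\{o\}$, where $o$ is an individual name.

The *terminologies* constructed in this paper contain only role axioms and inclusions $A\sqsubseteq C$, with no concept name $A$ twice on the left.

An *ABox* is a finite set of assertions $\top(a)$, $A(a)$, and $r(a,b)$. A *knowledge base* (KB) is a pair $(\mathcal T,\mathcal A)$ of a TBox and an ABox. A *query* is an existentially closed conjunction of atoms $A(x)$ and $r(x,y)$ whose arguments are variables or individual names. Thus a candidate answer is treated as part of the query. As in OWL, names need not denote distinct elements. In logics with nominals we therefore admit equality atoms in ABoxes and queries. The undecidability proofs work with or without them.

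A *signature* $\Sigma$ is a finite set of concept and role names, and $\mathsf{sig}(\mathcal T)$ is the signature of $\mathcal T$. A *$\Sigma$-homomorphism* preserves the symbols in $\Sigma$.

### 2.1 Role Axioms

The role axioms of a TBox form its *RBox*. We call $r\circ s\sqsubseteq r$ a *right identity* and $s\circ r\sqsubseteq r$ a *left identity*.

An RBox without inverse roles is *regular* if there is a preorder $\preceq$ on role names with the following properties. Every axiom $s\sqsubseteq r$ satisfies $s\preceq r$. Every longer axiom has one of the forms
$$r\circ r\sqsubseteq r,\qquad w\sqsubseteq r,\qquad r\circ w\sqsubseteq r,\qquad w\circ r\sqsubseteq r,$$
where all roles in the chain $w$ are strictly below $r$.

Let the languages $L(r)$ be the least sets of words such that $r\in L(r)$, and $L(r_1)\cdots L(r_n)\subseteq L(r)$ for every axiom $r_1\circ\dots\circ r_n\sqsubseteq r$ with $n\geq 1$. For a regular RBox, finite automata for these languages can be computed (Horrocks & Sattler, 2004).

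### 2.2 Universal Models

For every KB in these logics, the chase yields a *universal model*. It maps to every model of the KB by a homomorphism preserving individual names, so it satisfies exactly the queries that the KB entails. Without nominals and equalities, it keeps distinct names distinct.

We often read the $\Sigma$-facts about finitely many elements of an interpretation as a query. A match of this query is a $\Sigma$-homomorphism on those elements that preserves names.

## 3. Query Difference

**Definition 1** (Konev et al., 2012). *The set $\mathsf{qDiff}_\Sigma(\mathcal T_1,\mathcal T_2)$ consists of all pairs of a $\Sigma$-ABox $\mathcal A$ and a $\Sigma$-query $q$ with $(\mathcal T_1,\mathcal A)\models q$ and $(\mathcal T_2,\mathcal A)\not\models q$. The TBoxes are* $\Sigma$-query inseparable *if this set is empty in both directions.*

There are two common variants. A TBox $\mathcal T_1\supseteq\mathcal T_2$ is a *query conservative extension* of $\mathcal T_2$ if the two are $\mathsf{sig}(\mathcal T_2)$-query inseparable. Two *KBs* are $\Sigma$-query inseparable if they entail the same $\Sigma$-queries.

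**Example 2.** The TBoxes $\{A\sqsubseteq\exists r.\exists s.B,\ r\circ s\sqsubseteq r\}$ and $\{A\sqsubseteq\exists r.B\}$ are $\{A,B,r\}$-query inseparable. In the first, a path through the hidden role $s$ creates a visible edge between elements that are not adjacent in the generated tree. Our undecidability proofs let such edges overlap.

The main result is as follows.

**Theorem 3** (Classification). *Let $\mathcal L$ extend $\mathcal{ELH}^r$ by any subset of the four features. Query inseparability and query conservative extensions of $\mathcal L$-TBoxes are undecidable if*

1. *$\mathcal L$ has role chains, or*
2. *$\mathcal L$ has transitive roles and at least one of inverse roles and nominals.*

*In these cases query inseparability of KBs is undecidable as well. In all other cases, both problems for TBoxes are decidable.*

Points 1 and 2 are Theorems 7 and 12. In the remaining cases, $\mathcal L$ has either transitive roles alone, or neither transitive roles nor role chains. These are covered by Corollary 17 and Theorem 20.

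### 3.1 Patterns

Both undecidability proofs describe infinite trees by terminologies. Fix a concept name $A$. A *pattern* consists of an RBox and a finite directed graph whose root has no incoming edges. Vertices are labelled with sets of concept names other than $A$, and edges with sets of roles.

Take a fresh concept name $N_v$ for each vertex $v$, except that $N_v=A$ for the root. Take a fresh role name $f_S$ for each edge label $S$. The *terminology of the pattern* contains the RBox, the inclusions $f_S\sqsubseteq\rho$ for $\rho\in S$, and the inclusions
$$N_v\ \sqsubseteq\ \bigsqcap_{B\text{ labels }v}B\ \sqcap\bigsqcap_{v\xrightarrow{S}v'}\exists f_S.N_{v'}.$$
With nominals, we may give the name $o$ to a vertex that occurs exactly once in the unfolding of the graph. We may also give any vertex an $s$-edge to $o$. These are expressed by additional conjuncts $\{o\}$ and $\exists s.\{o\}$.

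The *structure of the pattern* is obtained by unfolding the graph into a tree with root $a$, adding the edges to $o$, and closing under the role axioms. It is a model of the terminology in which $A$ holds only at $a$. By induction on depth, it maps homomorphically to any model $\mathcal I$ of the terminology, with $a$ sent to any given element of $A^{\mathcal I}$.

**Lemma 4.** *Let $\mathcal T_S$ and $\mathcal T_B$ be terminologies of patterns with structures $\mathcal S$ and $\mathcal B$, and let $A\in\Sigma$. Suppose that $\mathcal T_S$ has no nominal, that the two terminologies share only symbols from $\Sigma$, and that no symbol from $\Sigma\setminus\{A\}$ occurs on the left of an axiom. Let $\Gamma\supseteq\Sigma$ satisfy $\Gamma\cap\mathsf{sig}(\mathcal T_S)\subseteq\Sigma$. Then the following are equivalent:*

1. *$\mathcal T_B\cup\mathcal T_S$ and $\mathcal T_B$ are $\Gamma$-query inseparable;*
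2. *the KBs $(\mathcal T_B\cup\mathcal T_S,\{A(a)\})$ and $(\mathcal T_B,\{A(a)\})$ are $\Gamma$-query inseparable;*
3. *every finite part of $\mathcal S$ containing $a$ has a $\Sigma$-homomorphism to $\mathcal B$ that fixes $a$.*

*Proof.* Clearly Point 1 implies Point 2. A finite part of $\mathcal S$ gives a $\Sigma$-query entailed by $(\mathcal T_S,\{A(a)\})$. Under Point 2 this query holds in $\mathcal B$, which gives Point 3.

Assume Point 3. Let $(\mathcal T_B\cup\mathcal T_S,\mathcal A)\models q$ for a $\Gamma$-ABox $\mathcal A$ and a $\Gamma$-query $q$, and let $\mathcal I$ be a model of $(\mathcal T_B,\mathcal A)$. We have to show $\mathcal I\models q$. The symbols of $\mathcal T_S$ outside $\Sigma$ do not occur in $\mathcal T_B$, $\mathcal A$, or $q$, so we may assume that they are empty in $\mathcal I$.

Form $\mathcal J$ by attaching a fresh copy of $\mathcal S$ at every $d\in A^{\mathcal I}$. This creates no new instance of a left-hand side of $\mathcal T_B$, and every instance of a left-hand side of $\mathcal T_S$ lies within one copy. Hence $\mathcal J$ is a model of $(\mathcal T_B\cup\mathcal T_S,\mathcal A)$, and $q$ has a match in $\mathcal J$.

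The match uses a finite part of the copy at each $d$. Map this part, together with its root, to $\mathcal B$ by Point 3, and then to $\mathcal I$ with the root sent to $d$. Together with the identity on $\mathcal I$, these maps give a match of $q$ in $\mathcal I$. □

In our applications $\Sigma\subseteq\mathsf{sig}(\mathcal T_B)$, so we can take both $\Gamma=\Sigma$ and $\Gamma=\mathsf{sig}(\mathcal T_B)$. Undecidability of Point 3 therefore gives undecidability of all three problems. The union $\mathcal T_B\cup\mathcal T_S$ becomes a terminology when its two inclusions for $A$ are merged.

## 4. The Case of Role Chains

### 4.1 Queue Machines

A *queue machine* is a finite automaton whose transitions carry one of the *sends* $!0,!1$ or one of the *receives* $?0,?1$. A path from the initial state is a *run* if, for every $i$, its $i$-th receive (if there is one) comes after its $i$-th send and carries the same bit. The machine is *live* if it has runs with arbitrarily many receives.

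Liveness is undecidable, by the standard simulation of Turing machines with a queue (see Brand & Zafiropulo, 1983). The queue machine first sends a binary encoding of the initial configuration. It then repeatedly receives a configuration while sending its successor, and blocks on a halting configuration. It is live if, and only if, the Turing machine does not halt.

### 4.2 Generating a Ladder

Let $\Sigma=\{A,X,Y,r\}$. Let $\mathcal T_S$ be the terminology of the three-vertex pattern with unfolding
$$a\xrightarrow{r,\,g}x_1\xrightarrow{s_1,\,s_2}y_1\xrightarrow{g}x_2\xrightarrow{s_1,\,s_2}y_2\xrightarrow{g}\cdots,$$
where each $x_i$ is labelled $X$ and each $y_i$ is labelled $Y$. Its RBox is
$$s_1\circ g\sqsubseteq s_1,\qquad g\circ s_2\sqsubseteq s_2,\qquad s_1\sqsubseteq r,\qquad s_2\sqsubseteq r.$$

The right identity adds the pairs $(x_i,x_{i+1})$ to $s_1$. The left identity adds $(a,y_1)$ and the pairs $(y_i,y_{i+1})$ to $s_2$. Nothing further follows, because no two $g$-edges are consecutive. So the $r$-edges of $\mathcal S$ form an infinite ladder:
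$$(a,x_1),\quad(a,y_1),\qquad (x_i,x_{i+1}),\quad(y_i,y_{i+1}),\quad(x_i,y_i)\qquad(i\ge1).$$
Let $\mathcal S_n$ be the restriction of $\mathcal S$ to $a,x_1,\dots,x_n,y_1,\dots,y_n$. The rungs of the ladder will pair each send with its receive.

### 4.3 Encoding a Machine

Given a queue machine, define a pattern whose vertices are a root, the states, and the transitions. The root has the special action $\mathsf{start}$ and an edge labelled $\mathsf{out}_{\mathsf{start}}$ to the initial state. A transition $\tau$ from $p$ to $p'$ with action $\alpha$ gives the edges
$$p\xrightarrow{\mathsf{in}_\alpha}\tau\xrightarrow{\mathsf{out}_\alpha}p'.$$
We label $\tau$ with $X$ if $\alpha$ is a send and with $Y$ if it is a receive. The root and the occurrences of transitions in the unfolding are called *events*.

For every send or receive $\alpha$, the RBox contains
$$\mathsf{out}_\alpha\sqsubseteq\mathsf{skip}_\alpha,\qquad \mathsf{in}_\alpha\circ\mathsf{skip}_\alpha\sqsubseteq\mathsf{skip}_\alpha.$$
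There is one further role $t$ for each row of the following table.

| First | Between | Last |
|---|---|---|
| $\mathsf{start},\ !0,\ !1$ | $?0,\ ?1$ | $!0,\ !1$ |
| $\mathsf{start},\ ?0,\ ?1$ | $!0,\ !1$ | $?0,\ ?1$ |
| $!0$ | $!0,\ !1,\ ?0,\ ?1$ | $?0$ |
| $!1$ | $!0,\ !1,\ ?0,\ ?1$ | $?1$ |

For all $\alpha$ in First, $\beta$ in Between, and $\gamma$ in Last, this role has the axioms
$$\mathsf{out}_\alpha\sqsubseteq t,\qquad t\circ\mathsf{skip}_\beta\sqsubseteq t,\qquad t\circ\mathsf{in}_\gamma\sqsubseteq t,\qquad t\sqsubseteq r.$$

Let $\mathcal T_B$ and $\mathcal B$ be the terminology and the structure of this pattern. The role axioms do not depend on the machine. Together with those of $\mathcal T_S$ they are regular: put the roles $f_S$ lowest, then $g$ and the $\mathsf{in}$ and $\mathsf{out}$ roles, then the $\mathsf{skip}$ roles, then $s_1,s_2$ and the four roles $t$, and finally $r$.

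**Lemma 5.** *Let $t$ be the role of some row and let $d,e$ be events. Then $(d,e)\in t^{\mathcal B}$ if, and only if, $d$ is a proper ancestor of $e$, the action of $d$ is in First, the action of $e$ is in Last, and the actions of all events strictly between them are in Between.*

*Proof.* Events and states alternate along each branch. So a $\mathsf{skip}_\beta$-edge arises from a tree path $\mathsf{out}_\beta$ or $\mathsf{in}_\beta\,\mathsf{out}_\beta$. A $t$-edge arises from an edge $\mathsf{out}_\alpha$ followed by blocks $\mathsf{skip}_\beta$ and $\mathsf{in}_\gamma$, with $\alpha,\beta,\gamma$ as in the axioms.

Such a path can leave an intermediate event only within a $\mathsf{skip}$ block. It can end at an event only with an $\mathsf{in}$ block. This proves the direction from left to right. Conversely, use one $\mathsf{skip}$ block for each intermediate event and one $\mathsf{in}$ block for $e$. □

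**Lemma 6.** *For $n\geq1$, there is a $\Sigma$-homomorphism from $\mathcal S_n$ to $\mathcal B$ fixing $a$ if, and only if, the machine has a run with at least $n$ receives.*

*Proof.* By Lemma 5, the relevant $r$-edges of $\mathcal B$ are as follows.

- The root or a send is related to a send $e$ exactly if $e$ is the next send on a branch through it.
- The root or a receive is related to a receive $e$ exactly if $e$ is the next receive on a branch through it.
- A send is related to a receive exactly if it is an ancestor of that receive and carries the same bit.

Given a run, map $x_i$ to its $i$-th send and $y_i$ to its $i$-th receive. This is a $\Sigma$-homomorphism.

Conversely, let $h$ be a $\Sigma$-homomorphism fixing $a$. Then $h(y_1),\dots,h(y_n)$ are the receives on the path $\pi$ from $a$ to $h(y_n)$, in order. Likewise, $h(x_1),\dots,h(x_n)$ are the sends on the path from $a$ to $h(x_n)$. By the last rung, $h(x_n)$ lies on $\pi$, so these are the first $n$ sends of $\pi$. By the $i$-th rung, the $i$-th send precedes the $i$-th receive and has the same bit. Hence $\pi$ is a run. □

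Thus Point 3 of Lemma 4 holds if, and only if, the machine is live. We obtain:

**Theorem 7.** *Query inseparability of TBoxes, query inseparability of KBs, and query conservative extensions are undecidable for OWL 2 EL. This holds for $\mathcal{EL}$-terminologies with a fixed regular RBox consisting of simple inclusions and left and right identities. For inseparability, the signature can be fixed to $\{A,X,Y,r\}$. For KBs, the ABox can be fixed to $\{A(a)\}$.*

**Corollary 8.** *For OWL 2 EL, the query inseparable pairs of TBoxes are not recursively enumerable. Moreover, no computable function of $\mathcal T_1$, $\mathcal T_2$, and $\Sigma$ bounds the size of a smallest member of a non-empty query difference.*

*Proof.* In the reduction, inseparability corresponds to non-halting. Query entailment is decidable for OWL 2 EL (Stefanoni et al., 2014), so a computable bound would give a decision procedure. □

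## 5. Transitive Roles with Inverse Roles or Nominals

A transitive role that connects the ends of a path also connects all pairs along it. The target structure must accept these unwanted edges while still imposing the intended constraints. We arrange this with a ray along which certain transitive roles can travel in both directions.

### 5.1 Counter Machines

Consider a deterministic machine with two counters, both initially zero. Depending on its state and on which counters are zero, it either halts, or changes state and adds $\delta_0,\delta_1\in\{-1,0,1\}$ to the counters. It never decrements a zero counter. Halting is undecidable (Minsky, 1967).

The *class* of a number $n>0$ is $n\bmod3$. The class of $0$ is a separate symbol $*$, which has residue $0$. A *label* is a tuple $\lambda=(k,\sigma,\kappa_0,\kappa_1)$ of a *parity* $k\in\{0,1\}$, a state, and two classes. A number *fits* $\lambda$ if its class is $\kappa_k$. Define a relation $\to$ on labels by:

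- $(0,\sigma,\kappa_0,\kappa_1)\to(1,\sigma,\kappa_0,\kappa_1)$;
- $(1,\sigma,\kappa_0,\kappa_1)\to(0,\sigma',\kappa_0',\kappa_1')$ if, in state $\sigma$ and with the zero tests given by $\kappa_0,\kappa_1$, the machine moves to $\sigma'$ and adds $\delta_0,\delta_1$, and $\kappa'_j\equiv\kappa_j+\delta_j\pmod 3$ for $j=0,1$.

This relation always changes the parity. Let $\lambda_0$ be the label with parity $0$, the initial state, and classes $*,*$. A *trace* is a sequence $(\lambda_0,n_0),(\lambda_1,n_1),\dots$ such that
$$\lambda_i\to\lambda_{i+1},\qquad n_i\text{ fits }\lambda_i,\qquad |n_{i+2}-n_i|\le1.$$

**Lemma 9.** *If the machine does not halt, there is an infinite trace. If it halts, the lengths of traces are bounded.*

*Proof.* An infinite computation gives a trace in which $n_{2j}$ and $n_{2j+1}$ are the counter values at time $j$. Conversely, every trace has $n_0=n_1=0$, and $n_{i+2}$ is determined by $n_i$ and its own residue. By induction, a trace of length $2j+2$ lists the first $j+1$ configurations. □

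### 5.2 The Two Structures

Let $\Sigma=\{A,\mathsf{Init},P_0,P_1,Q_0,Q_1,r,c\}$.

**The structure $\mathcal B$.** The root has an $r$-edge to the first node of a *ray* $w_0\to w_1\to\cdots$. Whenever $n$ fits $\lambda$, there is a *pendant path*
$$w_n\to p(\lambda,n)\to q(\lambda,n).$$
Its two new nodes are labelled $P_k$ and $Q_k$, respectively, where $k$ is the parity of $\lambda$. The node $p(\lambda_0,0)$ is also labelled $\mathsf{Init}$.

For $j=0,1,2$, a transitive role $m_j\sqsubseteq r$ labels all pendant edges and the ray edges $(w_n,w_{n+1})$ with $n\equiv j\pmod3$.

A *hub role* $h$ is a transitive subrole of $c$, specified by a set of $p$-nodes, called its *entries*, and a set of pendant edges, called its *exits*. It labels all ray edges and its exits. In addition, we use one of two devices.

- *With inverse roles*, $h^-$ labels all ray edges and the edges leading to entries.
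- *With a nominal*, $w_0$ is named $o$, and every ray node and every entry has an $h$-edge to $o$.

In both versions, every entry and every ray node is $h$-related to all ray nodes and to all nodes reachable from the ray through exits. A $p$-node that is not an entry is $h$-related to at most its own child. A pendant node has an incoming $h$-edge only if the tree edge leading to it is an exit.

We use the following hub roles.

- For the role $u$, all $p$-nodes are entries, and the exits are the edges leading to $p$-nodes.
- For each label $\lambda$, the role $t_\lambda$ has the entries $p(\mu,m)$ with $\lambda\to\mu$. Its exits are both edges of every pendant path with label $\lambda$.

The description of $w_n$ and its pendant paths depends only on the class of $n$, so $\mathcal B$ is the structure of a pattern.

**Lemma 10.** *In both versions of $\mathcal B$:*

1. *The $r$-predecessors of $p(\lambda,n)$ are the nodes $w_m$ with $n\in\{m,m+1\}$. The same nodes are the $r$-predecessors of $q(\lambda,n)$ on the ray.*
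2. *The role $c$ relates any two nodes among the ray nodes and $p$-nodes, and it relates every ray node to every $q$-node.*
3. *The role $c$ relates $p(\mu,m)$ to $q(\lambda,n)$ if, and only if, $(\mu,m)=(\lambda,n)$ or $\lambda\to\mu$.*

*Proof.* An $m_j$-path contains at most one ray edge, and every ray edge carries some $m_j$. This gives Point 1. The first part of Point 2 is witnessed by $u$ and the second by the roles $t_\lambda$. For Point 3, the only hub role that enters $q(\lambda,n)$ is $t_\lambda$. A $p$-node reaches $q(\lambda,n)$ by this role exactly if it is an entry or the parent of $q(\lambda,n)$. □

**The structure $\mathcal S$.** Take a path
$$a\to z_0\to x_0\to z_1\to x_1\to z_2\to\cdots$$
and give each $z_{i+2}$ an additional child $y_i$. Label $x_i$ with $P_{i\bmod2}$ and $y_i$ with $Q_{i\bmod2}$, and label $x_0$ also with $\mathsf{Init}$. The edge leaving $a$ and all edges leaving the nodes $z_i$ carry $r$.

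For $k=0,1$, a transitive role $s_k\sqsubseteq c$ labels the edges of the paths
$$\pi_i:\quad x_i\to z_{i+1}\to x_{i+1}\to z_{i+2}\to y_i\qquad(i\equiv k\bmod 2).$$
This tree is eventually periodic, so $\mathcal S$ is the structure of a pattern. Distinct paths $\pi_i$ of the same parity have no node in common. Hence $c^{\mathcal S}$ consists exactly of the pairs $(d,e)$ such that $d$ precedes $e$ on some $\pi_i$.

**Lemma 11.** *Point 3 of Lemma 4 holds if, and only if, the machine does not halt.*

*Proof.* Given an infinite trace, fix $a$ and map
$$x_i\mapsto p(\lambda_i,n_i),\qquad y_i\mapsto q(\lambda_i,n_i),\qquad z_0,z_1\mapsto w_0,\qquad z_{i+2}\mapsto w_{\min(n_i,n_{i+2})}.$$
This preserves the concept names in $\Sigma$, and it preserves $r$ by Lemma 10(1). The $c$-edges $(x_i,y_i)$ and $(x_{i+1},y_i)$ are preserved by Lemma 10(3), and all other $c$-edges by Lemma 10(2).

Conversely, let $h$ be a $\Sigma$-homomorphism defined on $a$ and all nodes with index at most $N+2$. By the concept names, $h(x_i)=p(\lambda_i,n_i)$ for some $n_i$ and some label $\lambda_i$ of parity $i\bmod 2$, and the first of these labels is the initial one. Also, $h(y_i)$ is a $q$-node of parity $i\bmod2$.

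Let $i\le N$. Since $\to$ changes the parity, the $c$-edge $(x_i,y_i)$ forces $h(y_i)=q(\lambda_i,n_i)$. The $c$-edge $(x_{i+1},y_i)$ then forces $\lambda_i\to\lambda_{i+1}$. Finally, $z_{i+2}$ has $r$-edges to $x_{i+2}$ and $y_i$. So it is mapped to some $w_m$ with $n_i,n_{i+2}\in\{m,m+1\}$. We have found a trace of length $N+1$, and Lemma 9 applies. □

Both pairs of terminologies satisfy the assumptions of Lemma 4. This proves:

**Theorem 12.** *Query inseparability of TBoxes, query inseparability of KBs, and query conservative extensions are undecidable for $\mathcal{EL}$-terminologies with simple role inclusions and transitive roles, extended either by inverse roles or by one nominal.*

In the version with inverse roles, all axioms other than transitivity belong to OWL 2 QL. The theorem therefore applies to OWL 2 QL with transitive roles, and to Horn-$\mathcal{SHIQ}$.

## 6. Transitive Roles and Right Identities

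In this section $\mathcal T_1$ and $\mathcal T_2$ are $\mathcal{ELH}^r$-TBoxes extended by regular RBoxes, with languages $L_1(r)$ and $L_2(r)$. Let $\Sigma_R$ be the set of role names in $\Sigma$, and put
$$L=\bigcup_{r\in\Sigma_R}L_1(r),\qquad M=L^*.$$

**Theorem 13.** *If $M$ is closed under prefixes, then it is decidable whether $\mathsf{qDiff}_\Sigma(\mathcal T_1,\mathcal T_2)=\emptyset$.*

Prefix closure arranges the visible edges along a forest. A homomorphism can then be built by a game with finite memory. Throughout, *paths* follow edges forwards and may be empty. The *label* of a path is a word with one role name for each step.

### 6.1 Canonical Models

Using fresh concept names, which does not change the query difference, we bring all concept inclusions and range restrictions into the forms
$$\top\sqsubseteq B,\quad A\sqcap A'\sqsubseteq B,\quad A\sqsubseteq\exists r.B,\quad\exists r.A\sqsubseteq B,\quad\exists r^-.A\sqsubseteq B.$$

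We eliminate the RBox of $\mathcal T_i$ by the usual automata construction. For each inclusion $\exists r.A\sqsubseteq B$, take an automaton for $L_i(r)$ and a fresh concept name $Z_p$ for each of its states. Replace the inclusion by

- $A\sqsubseteq Z_p$ for each final state $p$,
- $\exists s.Z_{p'}\sqsubseteq Z_p$ for each transition $p\xrightarrow{s}p'$, and
- $Z_{p_0}\sqsubseteq B$ for the initial state $p_0$.

Treat $\exists r^-.A\sqsubseteq B$ symmetrically, and drop the RBox. Call the result $\widehat{\mathcal T}_i$.

Let $\mathsf{cl}_i(\mathcal I)$ be the interpretation obtained from $\mathcal I$ by letting each $r$ relate the ends of all paths with label in $L_i(r)$. If $\mathcal I\models\widehat{\mathcal T}_i$, then $\mathsf{cl}_i(\mathcal I)\models\mathcal T_i$. Also, every model of $\mathcal T_i$ expands to a model of $\widehat{\mathcal T}_i$. Hence, if $\mathcal G_i(\mathcal A)$ is universal for $(\widehat{\mathcal T}_i,\mathcal A)$, then $\mathsf{cl}_i(\mathcal G_i(\mathcal A))$, without the names $Z_p$, is universal for $(\mathcal T_i,\mathcal A)$.

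A *type* for $\widehat{\mathcal T}_i$ is a set of concept names from $\widehat{\mathcal T}_i$ and $\Sigma$ that contains every name implied by their conjunction under $\widehat{\mathcal T}_i$. For a type $t$, define a tree $V_i(t)$ whose root has type $t$. A node of type $t'$ has one $s$-child for each inclusion $A\sqsubseteq\exists s.B$ with $A\in t'$. The type of this child is the least type containing $B$ and all $B'$ such that $\exists s^-.A'\sqsubseteq B'$ is an inclusion with $A'\in t'$. We write $t_y$ for the type of a node $y$. The subtree at $y$ is $V_i(t_y)$.

Let $\mathsf{tp}_i$ be the least assignment of types to the individuals of $\mathcal A$ that contains the asserted concept names and respects the inclusions $\exists s.A\sqsubseteq B$ and $\exists s^-.A\sqsubseteq B$ along role assertions. We take for $\mathcal G_i(\mathcal A)$ the standard universal model, which attaches $V_i(\mathsf{tp}_i(a))$ at every individual $a$ (cf. Jung et al., 2020).

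The definition of $\mathsf{tp}_1$ can be applied to the $\Sigma$-facts of any interpretation $\mathcal I$. A type $t$ is *derivable at $d$* in $\mathcal I$ if it is contained in the type that $d$ receives. Every derivation uses only finitely many facts.

### 6.2 The Visible Forest

Fix a type $t$ for $\widehat{\mathcal T}_1$. In $V_1(t)$, let $w(x,y)$ be the label of the path from $x$ to a descendant $y$, and let $w(y)$ be the label of the path from the root to $y$.

If $y$ has a proper ancestor $x$ with $w(x,y)\in M$, the nearest such $x$ is the *$\Sigma$-parent* of $y$. Otherwise $y$ is a *head*. The $\Sigma$-parent relation defines a forest whose roots are the heads, so every node has a unique head.

Let $\Omega$ be the set of role names in $\mathcal T_1$, $\mathcal T_2$, and $\Sigma$. Compute a congruence of finite index on $\Omega^*$ such that $M$, $\Sigma_R^*$, $\{\varepsilon\}$, and all $L_i(r)$ are unions of classes. A *context* is a union $U$ of classes with $\varepsilon\in U\subseteq\Sigma_R^*$. It will describe the ABox paths that end at the root. A head $y$ is *anchored*, with respect to $U$, if $u\,w(y)\in M$ for some $u\in U$. The root is always anchored.

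**Lemma 14.** *Suppose that $M$ is closed under prefixes.*

1. *If $x$ is the $\Sigma$-parent of $y$, then $w(x,y)\in L$.*
2. *If $x$ is a proper ancestor of $y$ and $w(x,y)\in M$, then $x$ is a $\Sigma$-ancestor of $y$.*
3. *If $u\,w(y)\in M$ for some $u\in U$, then the head of $y$ is anchored.*
4. *If $y$ is a head other than the root and $u\,w(y)\in M$, then $u$ has a non-empty suffix $u'$ with $u'w(y)\in L$.*

*Proof.* For Points 1 and 4, factorise the given word into words from $L$ and consider the last factor. In Point 1 it is all of $w(x,y)$, by the choice of $x$. In Point 4 it is longer than $w(y)$, since $y$ is a head.

For Point 2, the $\Sigma$-parent $z$ of $y$ is $x$ or lies below $x$. Prefix closure gives $w(x,z)\in M$, and we conclude by induction on the distance. Point 3 is immediate from prefix closure. □

### 6.3 The Game

Let
$$K_0=\{(v,v')\in\Omega^*\times\Omega^*\mid v\in L_1(r)\text{ implies }v'\in L_2(r),\text{ for all }r\in\Sigma_R\}.$$
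An *obligation* is a subset of $K_0$ that is a union of products of congruence classes. There are finitely many obligations. For an obligation $K$ and a context $U$, the following are obligations too:
$$K[v,v']=\{(w,w')\in K_0\mid(vw,v'w')\in K\},$$
$$K_U=\{(w,w')\mid(uw,uw')\in K_0\text{ for all }u\in U\}.$$

For an interpretation $\mathcal I$, let $\mathsf{Win}$ be the largest set of triples $(t,K,d)$, with $d$ an element of $\mathcal I$, such that each triple satisfies:

- $d$ is an instance of every concept name in $t\cap\Sigma$;
- for every $\Sigma$-child $y$ of the root of $V_1(t)$, there is a path from $d$ to some $e$, with label $v'$, such that $(w(y),v')\in K$ and $(t_y,K[w(y),v'],e)\in\mathsf{Win}$.

We say that $d$ *accepts* $(t,U)$ if the following hold for the heads of $V_1(t)$.

**(A1)** For every anchored head $y$, there is a path from $d$ to some $e$, empty if $y$ is the root, whose label $v'$ satisfies $(w(y),v')\in K_U$ and $(t_y,K_U[w(y),v'],e)\in\mathsf{Win}$.

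**(A2)** For every other head $y$, we have $(t_y,K_0,e)\in\mathsf{Win}$ for some $e$ in the undirected connected component of $d$.

Membership in $\mathsf{Win}$ and acceptance are preserved by homomorphisms.

We next describe what obligations record. Let $W$ be a non-empty, ancestor-closed set of nodes of $V_1(t)$. A *placement of $W$ at $d$* consists of

- a map $h$ from $W$ to $\mathcal I$ that sends the root to $d$ and preserves the concept names in $\Sigma$;
- a path from $h(x)$ to $h(y)$ whenever $x$ is the $\Sigma$-parent of $y$;
- a path from $d$ to $h(y)$ for every anchored head $y$, empty for the root.

Concatenating these paths gives a label $w'(x,y)$ whenever $x$ is a $\Sigma$-ancestor of $y$, and a label $w'(y)$ whenever the head of $y$ is anchored. The placement is *correct* if

**(P1)** $(w(x,y),w'(x,y))\in K_0$ whenever $x$ is a proper $\Sigma$-ancestor of $y$, and

**(P2)** $(w(y),w'(y))\in K_U$ whenever the head of $y$ is anchored.

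A placement assigns obligations to nodes. Put $K_y=K_U[w(y),w'(y)]$ for anchored heads and $K_y=K_0$ for other heads. If $x$ is the $\Sigma$-parent of $y$, put $K_y=K_x[w(x,y),w'(x,y)]$.

By induction, $(v,v')\in K_x$ holds exactly if both of the following do:

- $(w(z,x)v,\,w'(z,x)v')\in K_0$ for all $\Sigma$-ancestors $z$ of $x$, including $x$ itself;
- $(w(x)v,\,w'(x)v')\in K_U$, if the head of $x$ is anchored.

Consequently:

**($*$)** A placement is correct if, and only if, (P2) holds for the anchored heads and $(w(x,y),w'(x,y))\in K_x$ whenever $x$ is the $\Sigma$-parent of $y$.

We say that $d$ *triggers* $(t,U)$ if $t$ is derivable at $d$ and every class in $U$ contains the label of a path ending at $d$.

**Lemma 15.** *Suppose that $M$ is closed under prefixes. Then $\mathsf{qDiff}_\Sigma(\mathcal T_1,\mathcal T_2)=\emptyset$ if, and only if, in every model of $\widehat{\mathcal T}_2$ every element accepts all pairs that it triggers.*

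*Proof.* ($\Leftarrow$) Let $\mathcal A$ be a $\Sigma$-ABox. For an individual $a$, let $t=\mathsf{tp}_1(a)$, and let $U$ be the union of the classes of the labels of paths in $\mathcal A$ ending at $a$. In $\mathcal G_2(\mathcal A)$, the element $a$ triggers $(t,U)$ and hence accepts it.

Place the heads of $V_1(t)$ according to (A1) and (A2). Then place $\Sigma$-children inductively, keeping $(t_y,K_y,h(y))\in\mathsf{Win}$. By ($*$), this gives a correct placement of $V_1(t)$ at $a$. The union $h$ of these maps over all $a$ fixes the individuals and preserves the concept names in $\Sigma$.

Consider an $r$-edge of $\mathsf{cl}_1(\mathcal G_1(\mathcal A))$ with $r\in\Sigma$. It comes from a path with label in $L_1(r)$. This path ends at a node $y$ of the tree attached to some individual $a$, possibly at its root. There are two cases.

- The path starts at a non-root node $x$ of that tree. Lemma 14(2) and (P1) give $w'(x,y)\in L_2(r)$.
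- The path starts at an individual $b$. Its label is $u\,w(y)$, where $u\in U$ labels a path from $b$ to $a$ in $\mathcal A$. Lemma 14(3) and (P2) give $u\,w'(y)\in L_2(r)$.

In both cases $h$ maps the edge to an $r$-edge of $\mathsf{cl}_2(\mathcal G_2(\mathcal A))$. So $h$ is a $\Sigma$-homomorphism between the universal models, and the difference is empty.

($\Rightarrow$) Let $d$ trigger $(t,U)$ in a model $\mathcal I$ of $\widehat{\mathcal T}_2$. We proceed in three steps.

*Step 1: a tree-shaped ABox.* Unravel the $\Sigma$-facts of $\mathcal I$ from $d$, following edges in both directions and making two copies of every step. The result is an undirected tree with root $a$, in which each edge has one direction and one role name. Derivations can be replayed in this tree.

Choose a finite connected part $\mathcal A$ of the tree, containing $a$, such that

- $t\subseteq\mathsf{tp}_1(a)$, and
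- for every class in $U$, there are two paths in $\mathcal A$ that end at $a$, share only $a$, and have the same label from that class.

Put $\mathcal G=\mathcal G_2(\mathcal A)$. The map from $\mathcal A$ back to $\mathcal I$ extends to a homomorphism from $\mathcal G$ to $\mathcal I$ that sends $a$ to $d$. It therefore suffices to show that $a$ accepts $(t,U)$ in $\mathcal G$. Since $\mathcal G$ is again an undirected tree, there is at most one path from one of its elements to another.

*Step 2: finite sets have correct placements.* Let $W$ be a finite, non-empty, ancestor-closed set of nodes of $V_1(t)$. Let $\mathcal A_t$ be $\mathcal A$ with $V_1(t)$ attached at $a$. It maps homomorphically to $\mathcal G_1(\mathcal A)$, fixing the individuals. So the $\Sigma$-facts of $\mathsf{cl}_1(\mathcal A_t)$ about $W$ and the individuals form a query entailed by $(\mathcal T_1,\mathcal A)$. As the difference is empty, this query has a match $h$ in $\mathsf{cl}_2(\mathcal G)$.

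By Lemma 14(1), there is a path from $h(x)$ to $h(y)$ whenever $x$ is the $\Sigma$-parent of $y$.

Now let $y\in W$ be an anchored head other than the root. Then $u\,w(y)\in M$ for the label $u$ of one of the chosen pairs of paths. By Lemma 14(4), the query has edges to $y$ from individuals $b,b'\ne a$, one on each of the two paths. Thus $h(y)$ is reachable in $\mathcal G$ from both $b$ and $b'$. Removing $a$ separates $b$ from $b'$, so one of these two paths to $h(y)$ passes through $a$. Hence $h(y)$ is reachable from $a$.

This makes $h$ a placement. Since paths are unique, each $r$-atom of the query forces the label of *the* path between the images of its arguments to lie in $L_2(r)$. The atoms within $W$ give (P1). The atoms leaving the first node of a chosen path with label $u$ give $(u\,w(y),u\,w'(y))\in K_0$ whenever the head of $y$ is anchored. Every class in $U$ has such a path, so (P2) holds.

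*Step 3: passing to the limit.* The *cone* of an element of $\mathcal G$ is the pointed structure reachable from it. There are finitely many cones up to isomorphism, because there are finitely many individuals and types.

Take an increasing sequence of finite sets $W$ that exhausts $V_1(t)$, each with a correct placement. By a diagonal argument, pass to a subsequence in which, for every node $y$, both $K_y$ and the isomorphism type of the cone of $h(y)$ are eventually constant. Let $Z$ consist of all triples $(t_y,K,e)$ such that $K$ is the eventual obligation of $y$ and $e$ has the eventual cone of $y$.

Given $y$ and a $\Sigma$-child $y'$, choose a placement in the subsequence at which the values for both nodes have stabilised. By ($*$), it provides the path required for $y'$ in the definition of $\mathsf{Win}$, and this path leads to a triple in $Z$. The path transfers to every element with an isomorphic cone. Hence $Z\subseteq\mathsf{Win}$.

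Finally, for each head $y$, a sufficiently late placement provides the witness required in (A1) or (A2). □

We use the following result. Its logic has modalities for roles and their inverses, and simultaneous fixpoints are definable in it.

**Theorem 16** (Vardi, 1998). *Satisfiability in the two-way modal $\mu$-calculus is decidable.*

*Proof of Theorem 13.* There are finitely many pairs $(t,U)$. We show that a violation of the condition in Lemma 15 by a given pair is expressible in the two-way $\mu$-calculus.

Being a head, an anchored head, or a $\Sigma$-child of the root is a regular property of $w(y)$. The conditions of the game depend on such a node only through $t_y$ and the class of $w(y)$. The combinations that occur can be computed, since $V_1(t)$ is the unfolding of a computable finite graph.

Derivability is a least fixpoint, and so is the existence of a path with label in a given class. The set $\mathsf{Win}$ is a simultaneous greatest fixpoint with one variable for each pair $(t,K)$. Quantification over the connected component is expressible as well. So we can write a formula saying that $\widehat{\mathcal T}_2$ holds throughout the component of $d$, and that $d$ triggers but does not accept $(t,U)$. Now apply Theorem 16. □

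**Corollary 17.** *Query inseparability is decidable for $\mathcal{ELH}^r$-TBoxes with regular RBoxes in each of the following cases:*

1. *the RBoxes contain only simple inclusions, transitivity axioms, and right identities;*
2. *$\Sigma$ contains every role name that occurs in the RBoxes.*

*Proof.* In the first case, every non-empty prefix of a word in $L_i(r)$ is in $L_i(r)$. This follows by induction on the definition of $L_i(r)$. For an axiom $r\circ s\sqsubseteq r$, a non-empty prefix of $vv'$ with $v\in L_i(r)$ and $v'\in L_i(s)$ is either a prefix of $v$, or $v$ followed by a non-empty prefix of $v'$. So $M$ is closed under prefixes. In the second case, $M=\Sigma_R^*$. Apply Theorem 13 in both directions. □

By Theorems 7 and 12, the first case becomes undecidable if we add left identities, inverse roles, or one nominal.

## 7. Inverse Roles and Nominals

Now let $\mathcal T_1$ and $\mathcal T_2$ admit inverse roles and nominals, but only simple role inclusions. Let $O$ be the set of their nominals. All interpretations interpret $O$, and all homomorphisms preserve it.

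We use two results of Bárány, ten Cate, and Segoufin (2015): guarded negation first-order logic has the finite model property, and finite satisfiability is decidable for guarded negation fixpoint logic. These logics allow equality, arbitrary existential quantification, and negation of formulas that have at most one free variable or whose free variables are covered by an accompanying atom. Both results hold with constants. On our signatures, constants can be eliminated in the usual way, by fixing the atoms and equalities among them and replacing edges to and from them by unary predicates (cf. ten Cate & Franceschet, 2005).

### 7.1 Retracts

Call $\mathcal I$ a *retract* if there are a model $\mathcal J$ of $\mathcal T_1$ and $\Sigma$-homomorphisms $\iota:\mathcal I\to\mathcal J$ and $h:\mathcal J\to\mathcal I$ such that $h\circ\iota$ is the identity.

**Lemma 18.** *$\mathsf{qDiff}_\Sigma(\mathcal T_1,\mathcal T_2)=\emptyset$ if, and only if, every finite model of $\mathcal T_2$ is a retract.*

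*Proof.* ($\Leftarrow$) Let $(\mathcal T_2,\mathcal A)\not\models q$ for a $\Sigma$-ABox $\mathcal A$ and a $\Sigma$-query $q$. The conjunction of $\mathcal T_2$, $\mathcal A$, and $\neg q$ is a guarded negation sentence, so it has a finite model $\mathcal I$. Take $\mathcal J,\iota,h$ for $\mathcal I$, and interpret each name $a$ in $\mathcal J$ by $\iota(a^{\mathcal I})$. Then $\mathcal J$ is a model of $(\mathcal T_1,\mathcal A)$. It does not satisfy $q$, since $h$ would carry a match to $\mathcal I$.

($\Rightarrow$) Let $\mathcal I$ be a finite model of $\mathcal T_2$. Use its elements as fresh names. Let $\mathcal A$ contain its $\Sigma$-facts, the assertions $\top(d)$, and the equalities $d=o$ for $d=o^{\mathcal I}$. Let $\mathcal J$ be a universal model of $(\mathcal T_1,\mathcal A)$, and put $\iota(d)=d^{\mathcal J}$.

Every $\Sigma$-query true in $\mathcal J$ is entailed by $(\mathcal T_2,\mathcal A)$ and hence is true in $\mathcal I$. So every finite part of $\mathcal J$ has a name-preserving $\Sigma$-homomorphism to $\mathcal I$. Since $\mathcal I$ is finite, compactness gives such a homomorphism $h$ on all of $\mathcal J$. It satisfies $h(\iota(d))=d$. □

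If there are no nominals, this proof uses no equalities.

### 7.2 Defining Retracts by Fixpoints

Normalise the concept inclusions of $\mathcal T_1$ to the forms
$$\top\sqsubseteq B,\qquad A\sqcap A'\sqsubseteq B,\qquad A\sqsubseteq\exists\rho.B,\qquad\exists\rho.A\sqsubseteq B,$$
where $A,A',B$ are concept names or nominals and $\rho$ is a possibly inverse role. Let $\sqsubseteq^*$ be the reflexive and transitive closure of the role inclusions of $\mathcal T_1$ and their inverses. A *$\Sigma$-role* is a role name in $\Sigma$ or its inverse.

In this section, a *type* is a set of nominals from $O$ and concept names from $\mathcal T_1$ and $\Sigma$ that is closed under the inclusions of the first two forms. Write $t\to_\rho t'$ if, for every inclusion $\exists\sigma.A\sqsubseteq B$,

- $\rho\sqsubseteq^*\sigma$ and $A\in t'$ imply $B\in t$, and
- $\rho^-\sqsubseteq^*\sigma$ and $A\in t$ imply $B\in t'$.

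Types are closed under intersection, and $\to_\rho$ is closed under componentwise intersection.

Fix a finite interpretation $\mathcal I$ and a map $\tau$ from $O$ to types. A *candidate* is a pair $(t,d)$ such that

- $d$ satisfies the nominals in $t$ and the concept names in $t\cap\Sigma$, and
- $t=\tau(o)$ for every nominal $o\in t$.

Write $(t,d)\to_\rho(t',d')$ if $t\to_\rho t'$ and $(d,d')\in\sigma^{\mathcal I}$ for every $\Sigma$-role $\sigma$ with $\rho\sqsubseteq^*\sigma$. The converse of $\to_\rho$ is $\to_{\rho^-}$.

Let $G_\tau$ be the largest set of candidates with the following property:

**(G)** If $(t,d)$ is in the set, $A\in t$, and $A\sqsubseteq\exists\rho.B$ is in $\mathcal T_1$, then $(t,d)\to_\rho(t',d')$ for some $(t',d')$ in the set with $B\in t'$.

Let $Z_\tau$ be the largest subset of $G_\tau$ whose members $(t,d)$ satisfy:

**(Z1)** $t$ contains all nominals and all concept names from $\Sigma$ that hold at $d$.

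**(Z2)** For every $\Sigma$-role $\sigma$ and every $(d,e)\in\sigma^{\mathcal I}$, there is $(t',e)\in Z_\tau$ with $(t,d)\to_\sigma(t',e)$.

**Lemma 19.** *$\mathcal I$ is a retract if, and only if, for some $\tau$ every element of $\mathcal I$ occurs in a pair in $Z_\tau$.*

*Proof.* ($\Rightarrow$) Given $\mathcal J,\iota,h$, let $t(x)$ be the type realised by $x$ in $\mathcal J$, and put $\tau(o)=t(o^{\mathcal J})$. The pairs $(t(x),h(x))$ are candidates and satisfy (G). The pairs $(t(\iota(d)),d)$ are among them and satisfy (Z1) and (Z2).

($\Leftarrow$) We first show that $(t,d),(t',d')\in G_\tau$ implies $(t\cap t',d)\in G_\tau$. Such pairs are candidates, since $o\in t\cap t'$ implies $t=t'=\tau(o)$. They also satisfy (G). Indeed, if $(s,e)$ and $(s',e')$ are witnesses for $(t,d)$ and $(t',d')$, then $(s\cap s',e)$ is a witness for $(t\cap t',d)$.

Let $t_d$ be the intersection of all $t$ with $(t,d)\in Z_\tau$. Then $(t_d,d)$ belongs to $G_\tau$ and satisfies (Z1).

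Let $(d,e)\in\sigma^{\mathcal I}$ for a $\Sigma$-role $\sigma$. By (Z2) for $\sigma$ and $\sigma^-$, every pair of $Z_\tau$ at $d$ has a $\to_\sigma$-successor in $Z_\tau$ at $e$, and every pair at $e$ has such a predecessor at $d$. Intersecting over all these links gives $(t_d,d)\to_\sigma(t_e,e)$.

Define $\mathcal J$ with domain $G_\tau$. A concept name or nominal holds at $(t,d)$ if it belongs to $t$, and a role name $r$ is interpreted by $\to_r$. Each nominal $o$ holds at exactly one element: it belongs to $t_d$ for $d=o^{\mathcal I}$, and only the candidate $(\tau(o),o^{\mathcal I})$ can contain it.

The concept inclusions of $\mathcal T_1$ hold by the definitions of types, of (G), and of $\to_\rho$. The role inclusions hold because $\rho\sqsubseteq^*\sigma$ implies ${\to_\rho}\subseteq{\to_\sigma}$. The maps $\iota(d)=(t_d,d)$ and $h(t,d)=d$ show that $\mathcal I$ is a retract. □

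**Theorem 20.** *Query inseparability is decidable for $\mathcal{ELH}^r$-TBoxes with inverse roles and nominals.*

*Proof.* There are finitely many types and finitely many maps $\tau$. With one unary variable for each type, $G_\tau$ and $Z_\tau$ are simultaneous greatest fixpoints. Condition (G) is positive existential, and the universal quantifier in (Z2) is guarded by $\sigma(d,e)$.

So guarded negation fixpoint logic can express that $\mathcal I$ is a model of $\mathcal T_2$ and that, for every $\tau$, some element occurs in no pair of $Z_\tau$. By Lemmas 18 and 19, this sentence has a finite model if, and only if, $\mathsf{qDiff}_\Sigma(\mathcal T_1,\mathcal T_2)\neq\emptyset$. □

This completes the proof of Theorem 3.

## 8. Related Work

The strongest earlier decidability result for TBoxes in Horn description logics is the 2ExpTime-completeness of query inseparability for Horn-$\mathcal{ALCHIF}$ (Jung et al., 2020). For KBs, Botoeva et al. (2016) treat the fragments of Horn-$\mathcal{ALCHI}$, including the cores of OWL 2 QL and OWL 2 EL. Theorem 12 shows that neither result survives the addition of transitive roles.

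The closest undecidability result is that of Jung, Lutz, and Marcinkowski (2022) for linear and guarded existential rules. Their chase contains two communicating paths, and their target structure has a hub element through which the paths stay connected. Sections 4 and 5 build on this idea. Their rules use auxiliary relations of large arity, which description logics do not have. Here all non-local edges are produced by role axioms, and the construction for OWL 2 EL uses only edges that point down a tree.

Botoeva et al. (2019) prove undecidability for $\mathcal{ALC}$ by an argument that relies on disjunction. For $\mathcal{ALC}$ KBs, they recover decidability by passing to unions of conjunctive queries. That does not help here, since a KB with a universal model entails a union only if it entails one of its members.

Section 6 follows the simulation and game methods of Lutz and Wolter (2010) and Botoeva et al. (2016). It also uses the unravelling of ABoxes, as in Botoeva et al. (2019) and Jung et al. (2020), and the role automata of Horrocks and Sattler (2004). The visible forest, obligations, and contexts are the additions needed for role chains. The intersection argument in Lemma 19 is the familiar one for constraints closed under a semilattice operation (Jeavons, Cohen, & Gyssens, 1997).

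## 9. Conclusion

No algorithm can decide whether two versions of an OWL 2 EL ontology give the same answers to all conjunctive queries in a given vocabulary. The same holds for Horn-$\mathcal{SHIQ}$. Theorem 3 determines which combinations of the four features are responsible, and Corollary 17 gives two settings in which exact comparison remains possible despite role chains. Some questions are left open.

(1) We have not determined the complexity of the decidable cases, and the procedures of Sections 6 and 7 are not optimised.

(2) Right identities alone preserve decidability, while left and right identities together destroy it. We have not classified other restricted forms of role chains, such as left identities alone.

(3) The ladder queries of Section 4 contain cycles, although they have treewidth two. The undecidability proofs therefore do not apply to the concept and instance differences of Konev et al. (2012).
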